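\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\Op}{\Omega_\eps^{\mathrm p}}
\newcommand{\Ho}{\mathcal H_\eps^0}
\newcommand{\U}{\mathcal U_\eps}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The strange term in thin domains]{The Strange Term in Thin Domains from One Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
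We give a short proof of R\"osler's theorem that the Neumann Laplacian on a thin rod with critically small Dirichlet holes converges to $-\frac{d^2}{dt^2}+\mu$, in the norm-resolvent sense and in the sense of spectra. The proof is a single energy estimate, based on a cut-off fundamental solution. It also gives a rate, and the exact condition on the spacing of the holes under which the theorem holds.

As an application, the same computation yields the strange vertex condition on graph-like domains, with an operator estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, and remove from the rod $\Om_\eps=\eps\Om_0\times(0,1)\subset\R^N$ a lattice of balls with spacing $2\delta$ and radius $\delta^{N/(N-2)}$. Impose Dirichlet conditions on the balls and Neumann conditions on the surface of the rod. R\"osler \cite{R} proved that the resulting Laplacian converges to $-\frac{d^2}{dt^2}+\mu$ on $(0,1)$, where $\mu>0$ is the capacity of the holes per unit volume. The purpose of this article is to obtain this theorem by a direct computation.

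In a fixed domain, the appearance of the \emph{strange term} $\mu$ is classical \cite{MK,RT,CM}. Error estimates go back to Kacimi and Murat \cite{KM}. Norm-resolvent convergence was shown in \cite{CDR}, and rates in operator norm were found by Khrabustovskyi and Post \cite{KP} and by Borisov \cite{B}. These results do not cover shrinking Neumann domains, for which the only proof we know is that of \cite{R}. It develops weak convergence and compactness in varying spaces, and then passes to the limit in the oscillating test functions of \cite{CM}, whose Laplacians are surface measures. A second compactness argument gives norm convergence, and an abstract theorem from \cite{IOS} gives convergence of the spectra.

Our proof replaces all of these steps by one identity, \eqref{eq:error}. The ingredients have precedents. Comparing the solution in energy norm with a corrector times the limit is the method of \cite{CM,KM}. Cut-off capacity potentials are used in \cite{KP}, correctors with bounded Laplacian in \cite{J}, and a bounded capacity density in \cite{B}. Two observations make the argument short here. First, at the critical radius the cut-off potential is exactly a rescaling of one fixed function, so its Laplacian is a fixed bounded profile repeated around each hole. Second, the square of this potential has mean $O(\delta^2)$ on \emph{every} cross-section, in every dimension. Beyond this we need only integration by parts, Poincar\'e's inequality on $\Om_0$ and the Sobolev inequality on an interval. No result from the papers above is used.

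Section \ref{sec:setting} fixes the notation and Section \ref{sec:main} states the results. The estimate is proved in Section \ref{sec:proof}, and its operator-theoretic consequences are read off in Section \ref{sec:norm}. Section \ref{sec:graph}, which is not needed for the main theorem, treats graph-like domains.

\section{Geometric setting}\label{sec:setting}

Let $\Om_0\subset\R^{N-1}$ be a bounded connected open set with Lipschitz boundary (for disconnected sets see Remark \ref{rem:components}). Points of $\Om_\eps=\eps\Om_0\times(0,1)$ are written $x=(\bar x,t)$. Let $0<\delta=\delta_\eps<\eps\le2^{-N}$ and $r=\delta^{N/(N-2)}$, so that $r<\delta/2$. The centres, the holes and the perforated rod are
\begin{gather*}
 L_\eps=\{i\in2\delta\mathbb Z^N\cap\Om_\eps:\dist(i,\del\Om_\eps)>\delta\},\\
 T_\eps=\bigcup_{i\in L_\eps}\overline{B_r(i)},\qquad \Op=\Om_\eps\setminus T_\eps .
\end{gather*}
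For fixed $z>0$ and $f_\eps\in L^2(\Om_\eps)$ we study
\begin{equation}\label{eq:pde}
 (-\Delta+z)u_\eps=f_\eps\ \text{ in }\Op,\qquad
 u_\eps=0\ \text{ on }\del T_\eps,\qquad
 \del_\nu u_\eps=0\ \text{ on }\del\Om_\eps .
\end{equation}
We extend $u_\eps$ by zero into the holes. Thus $u_\eps$ is the unique element of $\Ho=\{\varphi\in H^1(\Om_\eps):\varphi=0\text{ on }T_\eps\}$ with
\[
 \bb(u_\eps,\varphi):=\int_{\Om_\eps}(\nabla u_\eps\cdot\nabla\varphi+zu_\eps\varphi)\,dx
 =\langle f_\eps,\varphi\rangle\qquad\text{for all }\varphi\in\Ho .
\]
By linearity we may take all functions real. Unlabelled norms and inner products of functions are those of $L^2$. Constants $C$ depend only on $N$, $\Om_0$ and $z$.

The rod is compared with the interval through the isometry $U_\eps:L^2(0,1)\to L^2(\Om_\eps)$ and its adjoint,
\[
 (U_\eps g)(x)=|\eps\Om_0|^{-1/2}g(t),\qquad
 (U_\eps^*\varphi)(t)=|\eps\Om_0|^{-1/2}\int_{\eps\Om_0}\varphi(\bar x,t)\,d\bar x .
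\]
The projection $P=U_\eps U_\eps^*$ takes the mean over each cross-section. Since $(U_\eps^*\varphi)'=U_\eps^*\del_t\varphi$, and by Poincar\'e's inequality on $\eps\Om_0$,
\begin{equation}\label{eq:poincare}
 \|U_\eps^*\varphi\|_{H^1}\le\|\varphi\|_{H^1},\qquad
 \|\varphi-P\varphi\|\le C\eps\|\nabla\varphi\|\qquad(\varphi\in H^1(\Om_\eps)).
\end{equation}

The holes lie in identical \emph{layers} $|t-2k\delta|<\delta$, $k=1,\dots,n$, where $(2n+1)\delta<1\le(2n+3)\delta$. Let $m$ be the number of holes in one layer and $S_N$ the area of the unit sphere in $\R^N$. Put
\[
 \mu=2^{-N}(N-2)S_N,\qquad
 \mu_\eps=\mu\,\frac{m(2\delta)^{N-1}}{|\eps\Om_0|},\qquad
 a(\eps)=\eps+|\mu_\eps-\mu| .
\]
The $m$ disjoint cubes of side $2\delta$ in $\R^{N-1}$ centred at the points $\bar i$ have a union that differs from $\eps\Om_0$ only within distance $N\delta$ of $\del(\eps\Om_0)$. This boundary strip has measure at most $C\delta\eps^{N-2}$, so
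\begin{equation}\label{eq:count}
 |\mu_\eps-\mu|\le C\delta/\eps .
\end{equation}
In particular, $a(\eps)\to0$ if $\delta_\eps/\eps\to0$.

\section{Main results}\label{sec:main}

The following three statements are quantitative forms of Theorem 3.1, Theorem 3.2 (made precise there as Theorem 6.3) and Corollary 3.3 of \cite{R}.

\begin{theorem}\label{th:main}
Let $u_\eps$ solve \eqref{eq:pde}, let $f\in L^2(0,1)$, and let $u$ solve
\begin{equation}\label{eq:limit}
 -u''+(z+\mu)u=f\ \text{ in }(0,1),\qquad u'(0)=u'(1)=0 .
\end{equation}
Then
\[
 \|u_\eps-U_\eps u\|\le Ca(\eps)\|f_\eps\|+C\|f_\eps-U_\eps f\| .
\]
Hence $\|u_\eps-U_\eps u\|\to0$ whenever $\mu_\eps\to\mu$ and $\|f_\eps-U_\eps f\|\to0$.
\end{theorem}

Let $A_\eps$ be the Laplacian $-\Delta$ in $L^2(\Op)$ with form domain $\Ho$, and let $A=-\frac{d^2}{dt^2}+\mu$ in $L^2(0,1)$ with Neumann conditions. Set $\U g=(U_\eps g)|_{\Op}$. Its adjoint $\U^*$ is extension by zero followed by $U_\eps^*$.

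\begin{theorem}\label{th:norm}
In operator norm,
\begin{align*}
 \|(A_\eps+z)^{-1}\U-\U(A+z)^{-1}\|&\le Ca(\eps),\\
 \|\U^*(A_\eps+z)^{-1}-(A+z)^{-1}\U^*\|&\le Ca(\eps).
\end{align*}
\end{theorem}

\begin{corollary}[Spectral convergence]\label{cor:spec}
Let $\lambda_k^\eps$ and $\lambda_k$ be the eigenvalues of $A_\eps+z$ and $A+z$, in increasing order and counted with multiplicity. Then
\[
 \sup_{k\in\mathbb N}\,\bigl|(\lambda_k^\eps)^{-1}-\lambda_k^{-1}\bigr|\le Ca(\eps).
\]
\end{corollary}

\begin{remark}
In \cite{R} only $\delta_\eps<\eps$ is stated, but a condition such as $\delta_\eps/\eps\to0$ must be understood. For example, if $\Om_0$ is a ball of radius $1/4$ and $\delta_\eps=\eps/2$, there are no holes at all. The condition $\mu_\eps\to\mu$ is exactly what is needed. Indeed, for $f_\eps=U_\eps1$, Proposition \ref{prop:key} gives $\|u_\eps-(z+\mu_\eps)^{-1}U_\eps1\|\le C\eps$, while the solution of \eqref{eq:limit} is $(z+\mu)^{-1}$. So our results cover every choice of $\delta_\eps<\eps$ for which the convergence asserted in \cite{R} is true.
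\end{remark}

\begin{remark}\label{rem:components}
If $\Om_0$ is disconnected, problem \eqref{eq:pde} splits over its finitely many components. Applying Theorems \ref{th:main} and \ref{th:norm} to each component shows that they remain valid, with $\eps+\delta/\eps$ in place of $a(\eps)$. Corollary \ref{cor:spec} requires connectedness, since each component contributes its own copy of the limit spectrum.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Auxiliary results}
Fix $\chi\in C_0^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$. Let
\[
 \Phi(y)=\chi(y)|y|^{2-N},\qquad Q(y)=\Delta\Phi(y)\ \ (y\ne0),\qquad Q(0)=0 .
\]
Then $Q$ is smooth and supported in $\frac12\le|y|<1$, and the divergence theorem gives $\int Q=(N-2)S_N=2^N\mu$. On each of the disjoint balls $B_\delta(i)$, $i\in L_\eps$, define
\[
 h(x)=\min\Bigl\{1,\ \delta^2\Phi\Bigl(\frac{x-i}{\delta}\Bigr)\Bigr\},\qquad
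 q(x)=Q\Bigl(\frac{x-i}{\delta}\Bigr),
\]
and put $h=q=0$ elsewhere. Because $r^{N-2}=\delta^N$, the second entry of the minimum is $(r/|x-i|)^{N-2}$ times the cut-off, so the minimum takes effect precisely on the hole. Thus $h$ is Lipschitz, has compact support in $\Om_\eps$, and
\[
 h=1\ \text{ on }T_\eps,\qquad \Delta h=q\ \text{ in }\Op,\qquad |q|\le C .
\]

\begin{lemma}\label{lem:small}
For $g\in L^2(0,1)$,
\begin{equation}\label{eq:h}
 \|hU_\eps g\|\le\sqrt{N-1}\,\delta\,\|g\| .
\end{equation}
For $g\in H^1(0,1)$ and $\varphi\in H^1(\Om_\eps)$,
\begin{equation}\label{eq:q}
 |\langle(q-\mu_\eps)U_\eps g,\varphi\rangle|\le C\eps\|g\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
On any cross-section, $h$ vanishes outside the disjoint discs $|\bar x-\bar i|<\delta$. On such a disc $h^2\le h\le\delta^N|\bar x-\bar i|^{2-N}$, and the last function has mean $(N-1)\delta^2$ there. So the mean of $h^2$ over each cross-section is at most $(N-1)\delta^2$, which is \eqref{eq:h}.

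Let $\bar q(t)$ be the mean of $q$ over the cross-section at $t$, and let $G(t)=\int_0^t(\bar q-\mu_\eps)\,ds$. The mean of $q$ over a layer is $m(2\delta)^N\mu/(2\delta|\eps\Om_0|)=\mu_\eps$, so complete layers contribute nothing to $G(t)$. The rest of $(0,t)$ has length at most $3\delta$, and hence $|G|\le C\delta$. With $F=g\,U_\eps^*\varphi$ we obtain
\[
 \langle(q-\mu_\eps)U_\eps g,P\varphi\rangle=\int_0^1G'F\,dt=G(1)F(1)-\int_0^1GF'\,dt .
\]
This is at most $C\delta\|g\|_{H^1}\|\varphi\|_{H^1}$ in modulus, by $H^1(0,1)\subset L^\infty(0,1)$ and \eqref{eq:poincare}. The contribution of $\varphi-P\varphi$ is at most $C\eps\|g\|\|\nabla\varphi\|$, again by \eqref{eq:poincare}.
\end{proof}

\begin{lemma}\label{lem:green}
Let $\psi=U_\eps u$ with $u\in H^2(0,1)$, and let primes denote $\del_t$. For $\varphi\in\Ho$,
\[
 \bb(h\psi,\varphi)=-\langle q\psi,\varphi\rangle+\langle h(\psi''+z\psi),\varphi\rangle+2\langle h\psi',\varphi'\rangle .
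\]
\end{lemma}

\begin{proof}
By the product rule,
\[
 \nabla(h\psi)\cdot\nabla\varphi=\nabla h\cdot\nabla(\psi\varphi)-h'\psi'\varphi+h\psi'\varphi' .
\]
The function $\psi\varphi$ vanishes on $T_\eps$ and $h$ vanishes near $\del\Om_\eps$. So Green's formula in $\Op$ shows that the first term has integral $-\langle q\psi,\varphi\rangle$. Integrating by parts in $t$, the second has integral $\int h(\psi''\varphi+\psi'\varphi')\,dx$.
\end{proof}

\subsection{Convergence of solutions}

\begin{prop}\label{prop:key}
Let $u_\eps$ solve \eqref{eq:pde}, and let $u$ solve $-u''+(z+\mu_\eps)u=U_\eps^*f_\eps$ with $u'(0)=u'(1)=0$. Then
\[
 \|u_\eps-(1-h)U_\eps u\|_{H^1}+\|u_\eps-U_\eps u\|\le C\eps\|f_\eps\| .
\]
\end{prop}

\begin{proof}
Testing the equation for $u$ with $u$ bounds $\|u\|_{H^1}$, and the equation then bounds $\|u''\|$. Since $0\le\mu_\eps\le C$, this gives $\|u\|_{H^2}\le C\|f_\eps\|$.

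Put $\psi=U_\eps u$ and $\xi=u_\eps-(1-h)\psi\in\Ho$, and let $\varphi\in\Ho$. Testing the equation for $u$ with $U_\eps^*\varphi$ gives $\bb(\psi,\varphi)=\langle f_\eps,P\varphi\rangle-\mu_\eps\langle\psi,\varphi\rangle$. Together with \eqref{eq:pde} and Lemma \ref{lem:green}, this yields
\begin{equation}\label{eq:error}
\begin{split}
 \bb(\xi,\varphi)={}&\langle f_\eps,\varphi-P\varphi\rangle-\langle(q-\mu_\eps)\psi,\varphi\rangle\\
 &+\langle h(\psi''+z\psi),\varphi\rangle+2\langle h\psi',\varphi'\rangle .
\end{split}
\end{equation}
Each term is at most $C\eps\|f_\eps\|\|\varphi\|_{H^1}$ in modulus: the first by \eqref{eq:poincare}, the second by \eqref{eq:q}, and the last two by \eqref{eq:h}. Taking $\varphi=\xi$ gives $\|\xi\|_{H^1}\le C\eps\|f_\eps\|$. Finally, $u_\eps-\psi=\xi-h\psi$, and $\|h\psi\|\le C\delta\|f_\eps\|$ by \eqref{eq:h}.
\end{proof}

Write $K_\eps$ for the operator $f_\eps\mapsto u_\eps$ in $L^2(\Om_\eps)$, and let $K=(A+z)^{-1}$. By the resolvent identity, replacing $\mu$ by $\mu_\eps$ changes $K$ by at most $z^{-2}|\mu_\eps-\mu|$ in norm. Proposition \ref{prop:key} therefore gives
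\begin{equation}\label{eq:operator}
 \|K_\eps-U_\eps KU_\eps^*\|\le Ca(\eps).
\end{equation}
For the solution $u=Kf$ of \eqref{eq:limit} we have
\[
 u_\eps-U_\eps u=(K_\eps-U_\eps KU_\eps^*)f_\eps+U_\eps KU_\eps^*(f_\eps-U_\eps f),
\]
and Theorem \ref{th:main} follows.\qed

\section{Norm-resolvent and spectral convergence}\label{sec:norm}

\begin{proof}[Proof of Theorem \ref{th:norm}]
The first operator in the theorem is $(K_\eps-U_\eps KU_\eps^*)U_\eps$ followed by restriction to $\Op$. The second is its adjoint. Both bounds thus follow from \eqref{eq:operator}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
The operators $K_\eps$ and $U_\eps KU_\eps^*$ are compact and non-negative in the same space $L^2(\Om_\eps)$. Their positive eigenvalues are $(\lambda_k^\eps)^{-1}$ and $\lambda_k^{-1}$ respectively. By the min-max principle, their $k$-th eigenvalues differ by at most the norm in \eqref{eq:operator}.
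\end{proof}

\section{Graph-like domains}\label{sec:graph}

We now apply \eqref{eq:error} to the fattened graphs of \cite[Sec.~8]{R}. The Hilbert space with weighted vertices and the comparison of edge and vertex means come from the unperforated theory \cite{KZ,EP,P}. See \cite{CEK} for finer estimates in that setting.

\subsection{The fattened graph}
Let $\Gamma$ be a finite connected metric graph, and let $\eps\le R=R_\eps\to0$. In this section constants may also depend on the graph geometry, and $\eps$ is small. The open set $\Om_\eps$ is now, up to a null set, the disjoint union of
\begin{itemize}
\item edge neighbourhoods $E_e$, congruent to $\eps\Om_0\times(0,\ell_e)$;
\item vertex neighbourhoods $W_v$, congruent to $RV_v$, where the $V_v$ are fixed bounded connected Lipschitz domains;
\item a possibly empty set $\mathcal B$ of collars joining the two.
\end{itemize}
We assume the following about the way these pieces are joined.
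\begin{enumerate}
\item[(G1)] Each cylinder $E_e$ can be prolonged inside $\Om_\eps$ by at most $CR$ at either end, so that the last portion, of length $cR$ with $c>0$ fixed, lies in the adjacent $W_v$. The added pieces cover $\mathcal B$.
\item[(G2)] Let $u\in H^1(\Gamma)$, that is, $u$ is continuous and $H^1$ on each edge. Then the function $\psi$ equal to $U_\eps u$ on each $E_e$, and to $|\eps\Om_0|^{-1/2}u(v)$ on $W_v$ and its collars, belongs to $H^1(\Om_\eps)$.
\end{enumerate}
Each $E_e$ and $W_v$ is perforated as in Section \ref{sec:setting}, using its own lattice and keeping the centres at distance more than $\delta$ from its boundary. The collars have no holes.

Let $\kappa_v=|W_v|/|\eps\Om_0|$. Let $\mathcal G$ be the space of pairs $g$ consisting of a function on $\Gamma$ and a number $g_v$ for each vertex, with
\[
 \|g\|_{\mathcal G}^2=\int_\Gamma g^2\,dt+\sum_v\kappa_vg_v^2 .
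\]
We regard $H^1(\Gamma)$ as a subspace of $\mathcal G$ by setting $u_v=u(v)$. Define an isometry $U_\eps^\Gamma:\mathcal G\to L^2(\Om_\eps)$ as $U_\eps g$ on the $E_e$, as $|\eps\Om_0|^{-1/2}g_v$ on $W_v$, and as zero on $\mathcal B$. Below, $u_e'(v)$ is the derivative at $v$ in the direction pointing into $e$.

\subsection{The vertex condition}

\begin{theorem}\label{th:graph}
Let $u_\eps$ solve \eqref{eq:pde} on the fattened graph, let $g=(U_\eps^\Gamma)^*f_\eps$, and let $u\in H^1(\Gamma)$ solve
\begin{equation}\label{eq:graph}
\begin{cases}
 -u''+(z+\mu)u=g&\text{on each edge},\\
 \sum_{e\ni v}u_e'(v)=\kappa_v\bigl((z+\mu)u(v)-g_v\bigr)&\text{at each vertex}.
\end{cases}
\end{equation}
Then $\|u_\eps-U_\eps^\Gamma u\|\le C\eta\|f_\eps\|$, where $\eta=R^{1/2}+\delta/\eps$.
\end{theorem}

\begin{proof}
The weak form of \eqref{eq:graph} is $\int_\Gamma u'\phi'\,dt+(z+\mu)\langle u,\phi\rangle_{\mathcal G}=\langle g,\phi\rangle_{\mathcal G}$ for $\phi\in H^1(\Gamma)$. As before, it gives $\|u\|_{\mathcal G}+\sum_e\|u\|_{H^2(e)}\le C\|f_\eps\|$, uniformly in the $\kappa_v$. In particular, $|u(v)|+|u_e'(v)|\le C\|f_\eps\|$.

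Take $\psi$ from (G2), define $h$ and $q$ as before, and put $\xi=u_\eps-(1-h)\psi$ and $P=U_\eps^\Gamma(U_\eps^\Gamma)^*$. For $\varphi\in\Ho$ let $\varphi_e=U_\eps^*\varphi$ on the prolonged edge, and let $\varphi_v$ be $|\eps\Om_0|^{1/2}$ times the mean of $\varphi$ over $W_v$. Integrating by parts on the edges and using \eqref{eq:graph},
\[
 \bb(\psi,\varphi)=\langle Pf_\eps-\mu\psi,\varphi\rangle+(z+\mu)\int_{\mathcal B}\psi\varphi\,dx
 -\sum_v\sum_{e\ni v}u_e'(v)\bigl(\varphi_e(v)-\varphi_v\bigr).
\]
Lemma \ref{lem:green} is local to the balls $B_\delta(i)$, so it still applies, with $\psi'=\psi''=0$ off the edges. Hence \eqref{eq:error} holds with $\mu$ in place of $\mu_\eps$, up to the last two terms just displayed. We check that every term is at most $C\eta\|f_\eps\|\|\varphi\|_{H^1}$ in modulus.

\emph{Edges.} Here \eqref{eq:poincare}, \eqref{eq:count} and Lemma \ref{lem:small} apply as before.

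\emph{Vertices.} On $W_v$ the function $\psi$ is constant and $\|\psi\|_{L^2(W_v)}\le C\|f_\eps\|$. The mean of $h^2$ is $O(\delta^2)$, since $h^2\le\delta^N|x-i|^{2-N}$ on $B_\delta(i)$. The mean of $q$ is $\mu+O(\delta/R)$, by the count leading to \eqref{eq:count}. These facts and Poincar\'e's inequality $\|\varphi-P\varphi\|_{L^2(W_v)}\le CR\|\nabla\varphi\|$ bound all integrals over $W_v$.

\emph{Collars.} Here $h=q=P\varphi=0$. By (G1), $\|\psi\|_{L^2(\mathcal B)}\le CR^{1/2}\|f_\eps\|$. The one-dimensional Sobolev inequality along the lines of the prolonged cylinders gives $\|\varphi\|_{L^2(\mathcal B)}\le CR^{1/2}\|\varphi\|_{H^1}$.

\emph{The sum over the vertices.} Let $I$ be the last portion in (G1). Then
\[
 \int_I|\varphi_e-\varphi_v|^2\,dt\le\|\varphi-P\varphi\|_{L^2(W_v)}^2\le CR^2\|\nabla\varphi\|^2 ,
\]
so $|\varphi_e-\varphi_v|\le CR^{1/2}\|\nabla\varphi\|$ at some point of $I$. This point is within $CR$ of the end of $e$, and $\|\varphi_e'\|\le\|\nabla\varphi\|$. Therefore $|\varphi_e(v)-\varphi_v|\le CR^{1/2}\|\nabla\varphi\|$.

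Taking $\varphi=\xi$ gives $\|\xi\|_{H^1}\le C\eta\|f_\eps\|$. Since $u_\eps-U_\eps^\Gamma u=\xi-h\psi+1_{\mathcal B}\psi$, the theorem follows.
\end{proof}

\begin{remark}
The three regimes of \cite[Sec.~8]{R} now reduce to limits in the ordinary differential equation \eqref{eq:graph}. Let $\delta/\eps\to0$, and take $g_v=0$ for all $v$.

Suppose that $R^N/\eps^{N-1}\to\gamma\in[0,\infty)$. Subtracting the weak forms shows that replacing the $\kappa_v$ by their limits changes $u$ by $o(1)\|g\|$ in $H^1(\Gamma)$. The limit vertex condition is
\[
 \sum_{e\ni v}u_e'(v)=\gamma\,(z+\mu)\frac{|V_v|}{|\Om_0|}\,u(v).
\]
This is the Kirchhoff condition for $\gamma=0$ and R\"osler's strange vertex condition for $\gamma=1$.

If instead $R^N/\eps^{N-1}\to\infty$, then \eqref{eq:graph} gives $|u(v)|\le C\|g\|/\kappa_v$. So both $u(v)$ and $\kappa_vu(v)^2$ tend to zero, and the limit is the Dirichlet problem on each edge. In all three cases the convergence is uniform for $\|g\|\le1$.
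\end{remark}

\section{Conclusion}

Convergence of solutions, resolvents and eigenvalues on the perforated rod all follow from the identity \eqref{eq:error}, with error $O(\eps+\delta_\eps/\eps)$. On graph-like domains the same identity gives an operator estimate, including the borderline case in which \cite{R} proves strong convergence. It also explains the strange vertex condition. In $\mathcal G$ the perforation only replaces $z$ by $z+\mu$, and this shift enters the vertex condition whenever the vertices carry mass.

\end{document}
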